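# Counting maximal cliques of polygons by deleting one polygon at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brimkov et al. proved that the intersection graph of $n$ convex polygons with sides in $k$ directions has at most $n^k$ maximal cliques. We give a self-contained proof in two short steps. It shows that some polygon lies in at most $n^{k-1}$ maximal cliques, and deletes that polygon. Choosing the polygon more carefully gives the exact maximum, which is $(n/k)^k$ when $k$ divides $n$ and $n\ge 3k$. We also show that the exponent $k$ is attained by translates of every convex polygon with $k$ side directions.

## 1. Introduction

A *polygon* is a closed convex polygon in the plane with nonempty interior. Families of polygons are finite and may have repeated members. A *clique* is a pairwise intersecting subfamily, and *maximal* means maximal under inclusion. Parallel lines have the same *direction*.

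The following is the main theorem of Brimkov, Junosza-Szaniawski, Kafer, Kratochvíl, Pergel, Rzążewski, Szczepankiewicz and Terhaar [1, Theorem 3].

**Theorem 1.** *A family of $n\ge1$ polygons whose sides use at most $k$ directions has at most $n^k$ maximal cliques.*

In particular, this holds for homothetic copies of one polygon with $k$ side directions.

### Known proofs

I know of two proofs. Both rest on the folklore fact that two disjoint polygons are separated by a line parallel to a side of one of them. This fact is stated without proof in [1].

1. **Reconstruction from $k$ lines** [1]. Given a maximal clique, one sweeps it in each of the $k$ directions to obtain $k$ supporting lines. One proves that every member of the clique meets all these lines, and then that the polygons meeting all these lines form a clique. The lines therefore determine the maximal clique, and one counts the possible tuples of lines.

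2. **Reduction to boxicity.** Projecting along the $k$ directions writes the graph as an intersection of $k$ interval graphs. One proves that each maximal clique is an intersection of maximal cliques of these graphs, and that each interval graph has at most $n$ maximal cliques. Alternatively, one passes to boxes in $\mathbb R^k$, applies their Helly property, and counts grid points. The ingredients are standard: see [2, §1.1] for the polynomial bound at bounded boxicity, and [3, §8] for these polygons in the context of boxicity.

### What is new

The proof in Section 2 uses one extreme polygon and one line in each induction step. It does not encode or reconstruct a clique, as the first proof does. It needs none of the auxiliary graphs, the product step or the Helly property of the second.

The idea is borrowed from the classical count of maximal cliques in an interval graph by deleting simplicial vertices, which goes back to Fulkerson and Gross [4]. The second proof above uses that count as one ingredient. Here the deletion argument is run directly on the polygons and does all the counting, so general $k$ costs no more than the interval case. The earlier proofs were already short, and the gain lies in the steps removed.

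The separation fact is still needed. We prove it by the standard Minkowski difference argument, so our proof of Theorem 1 cites nothing.

The deletion argument also gives a sharper result. Let $t_k(n)$ be the product of $k$ integers that sum to $n$ and differ pairwise by at most one. Then $t_k(n)\le (n/k)^k$, with equality when $k$ divides $n$.

**Theorem 2.** *For $k\ge2$ and $n\ge3k$, the largest possible number of maximal cliques in a family of $n$ polygons whose sides use at most $k$ directions is exactly $t_k(n)$.*

This closes the gap between the lower bound $(n/k)^k$ and the upper bound $n^k$ in [1].

For copies of a single polygon, [1] gives $\Omega(n^k)$ maximal cliques for $2k$-gons with $k$ side directions. It also gives $\Omega(n^{\lfloor m/2\rfloor})$ for regular $m$-gons, and $\Omega(n^3)$ for all polygons other than parallelograms. Minkowski differences extend the first construction to every polygon.

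**Theorem 3.** *Let $P$ be a polygon with exactly $k$ side directions. For every integer $s\ge1$, some family of $2ks$ translates of $P$ has at least $(s+1)^k$ maximal cliques.*

To my knowledge, the upper bound in Theorem 2 and the general case of Theorem 3 are new. Neither is used in the proof of Theorem 1.

## 2. Proof of Theorem 1

Say that a set of directions *separates* a family if any two disjoint members lie strictly on opposite sides of some line in one of these directions. This property passes to subfamilies.

**Step 1. The side directions separate the family.**

Let $P$ and $Q$ be disjoint members. The set $D=\{q-p: q\in Q,\ p\in P\}$ is a polygon, namely the convex hull of the differences of vertices. Since $0\notin D$, the line through some side of $D$ cuts $D$ off from the origin. Rotate the plane so that this side is the horizontal bottom of $D$, at height $h>0$. Every point of $Q$ is now at least $h$ higher than every point of $P$, so a horizontal line passes strictly between them. Each point of the bottom of $D$ is a lowest point of $Q$ minus a highest point of $P$. These two points cannot both be unique, so $P$ or $Q$ has a horizontal side.

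**Step 2. A family of $n\ge 1$ polygons separated by $k$ directions has at most $n^k$ maximal cliques.**

We use induction on $k$. If $k=0$, the whole family is a clique. Otherwise, rotate so that one of the directions is vertical, and let $R$ be a member whose leftmost point lies furthest to the right.

Every member that meets $R$ also meets the vertical line through this point. Indeed, it cannot lie wholly to the left of the line, as it meets $R$, nor wholly to the right, by the choice of $R$. Hence the members that meet $R$, including $R$ itself, are separated by the other $k-1$ directions. Every maximal clique containing $R$ is a maximal clique of this subfamily, so by induction there are at most $n^{k-1}$ of them.

Now delete $R$, which leaves every other maximal clique maximal, and repeat. The $n$ deletions account for all maximal cliques, so there are at most $n\cdot n^{k-1}=n^k$. ∎

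*Remark.* For $k\ge2$, one may also allow points, and segments in the given directions. Thicken them to small or thin parallelograms with sides in those directions, without creating new intersections.

## 3. The exact maximum

Write $\mu(\mathcal F)$ for the number of maximal cliques of $\mathcal F$, with $\mu(\emptyset)=1$. Adding or removing a member that meets all the others does not change $\mu$. If $N[R]$ denotes the subfamily of members meeting $R$, then, as in Step 2,

$$\mu(\mathcal F)\le\mu(\mathcal F-R)+\mu(N[R]).\tag{1}$$

Step 2 could have started from either end of any of the $k$ directions. We now take the best of these $2k$ choices. For a base case we use the theorem of Moon and Moser [5]: every graph on $n$ vertices has at most $3^{n/3}$ maximal cliques.

**Proof of Theorem 2.** The lower bound is the construction of [1, Theorem 4]. Take $n$ distinct lines, distributed as evenly as possible among the $k$ directions. Cut them to segments containing all the crossings, and thicken these slightly. The intersection graph is complete $k$-partite and has $t_k(n)$ maximal cliques.

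For the upper bound, let $\mathcal F$ be a family of $n\ge3k$ polygons separated by $k\ge1$ directions. We prove $\mu(\mathcal F)\le t_k(n)$ by induction on $n+k$, which suffices by Step 1. The case $k=1$ follows from Step 2. The case $n=3k$ is the Moon–Moser bound, since $t_k(3k)=3^k$. So let $k\ge2$ and $n>3k$.

Let $U$ be the set of the $2k$ unit normals to the directions. For $u\in U$, write $P<_uQ$ if $u\cdot p<u\cdot q$ for all $p\in P$ and $q\in Q$. Choose $R_u\in\mathcal F$ maximizing $\min_{x\in R_u}u\cdot x$. As in Step 2, no two members of $N[R_u]$ are related by $<_u$ or $<_{-u}$.

Let $W_u$ consist of the members of $N[R_u]$ that are disjoint from some member of $N[R_u]$. Then $W_u$ is separated by $k-1$ directions, and $\mu(W_u)=\mu(N[R_u])$.

*Claim. Each $P\in\mathcal F$ is missing from $W_u$ for at least two vectors $u\in U$.*

Let $S=\{u\in U: P<_uQ\text{ for some }Q\in\mathcal F\}$.

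- Suppose $|S|\ge2$. For each $u\in S$ we have $P<_uR_u$ by the choice of $R_u$, so $P\notin W_u$.
- Otherwise $S\subseteq\{u\}$ for some $u\in U$. Then $P<_uQ$ for every member $Q$ disjoint from $P$. No such pair lies within $N[R_u]$ or within $N[R_{-u}]$, so $P$ is in neither $W_u$ nor $W_{-u}$.

This proves the claim. It follows that $\sum_{u\in U}|W_u|\le(2k-2)n$, so some $u$ satisfies

$$|W_u|\le m:=\lfloor n-n/k\rfloor=n-a,\qquad\text{where } a=\lceil n/k\rceil .$$

Note that $m\ge3(k-1)$. Add copies of $R_u$ to $W_u$ until it has exactly $m$ members. This creates no disjoint pair and does not change $\mu$. By induction, $\mu(N[R_u])\le t_{k-1}(m)$ and $\mu(\mathcal F-R_u)\le t_k(n-1)$.

The number $a$ is a largest part of the balanced partition of $n$ into $k$ parts. Removing this part leaves a balanced partition of $m$, and decreasing it by one gives a balanced partition of $n-1$. Therefore (1) yields

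$$\mu(\mathcal F)\le t_k(n-1)+t_{k-1}(m)=(a-1)\,t_{k-1}(m)+t_{k-1}(m)=t_k(n).\qquad∎$$

*Remarks.* For $n<3k$, the maximum over all $n$-vertex graphs is attained by a complete multipartite graph with at most $k$ parts [5]. The construction above realizes that graph, so the maximum is determined for every $n$.

The upper bound proof also applies to axis-parallel boxes in $\mathbb R^k$, with $U=\{\pm e_1,\dots,\pm e_k\}$ and hyperplanes in place of lines. Thus a graph of boxicity at most $k$ on $n\ge 3k$ vertices has at most $t_k(n)$ maximal cliques.

## 4. Translates of one polygon

**Proof of Theorem 3.** We adapt the construction of [1, Theorem 5], using the centrally symmetric polygon $D=P-P$. The translates $P+x$ and $P+y$ meet exactly when $x-y\in D$.

In any orientation of the plane, the bottom of $D$ is the bottom of $P$ minus the top of $P$. Hence $D$ has two opposite sides in each of the $k$ side directions of $P$. Let their midpoints be $\pm v_1,\dots,\pm v_k$. For $i\ne j$, the points $\pm v_i$ and $\pm v_j$ lie on no common side, so the four points $(\pm v_i\pm v_j)/2$ are interior to $D$.

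For $1\le i\le k$ and $1\le r\le s$, put

$$A_{i,r}=P+\left(\tfrac12+r\varepsilon\right)v_i,\qquad B_{i,r}=P+\left(-\tfrac12+(r-1)\varepsilon\right)v_i .$$

Since $\lambda v_i\in D$ exactly when $|\lambda|\le1$, the following hold for all sufficiently small $\varepsilon>0$.

- Translates with different first indices meet.
- For each $i$, the $A_{i,r}$ pairwise meet, and so do the $B_{i,r}$.
- $A_{i,r}$ meets $B_{i,r'}$ exactly when $1+(r-r'+1)\varepsilon\le1$, that is, when $r<r'$.

So for each $(r_1,\dots,r_k)\in\{0,\dots,s\}^k$, the family

$$\bigcup_{i=1}^k\bigl(\{A_{i,r}:r\le r_i\}\cup\{B_{i,r}:r>r_i\}\bigr)$$

is a clique. It is maximal because it contains one member of each disjoint pair $A_{i,r},B_{i,r}$. These $(s+1)^k$ cliques are distinct. ∎

By Theorems 1 and 3, the maximum number of maximal cliques among $n$ homothetic copies of a fixed polygon with exactly $k$ side directions is $\Theta(n^k)$. An $m$-gon has at least $\lceil m/2\rceil$ side directions, so this settles both conjectures of [1].

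- Conjecture 1, that every $m$-gon with $m\ge4$ admits $\Omega(n^{\lfloor m/2\rfloor(1-\epsilon)})$ maximal cliques, is true.
- Conjecture 2, that for every large $m$ some $m$-gon admits only $O(n^{m/2})$ maximal cliques, fails for every odd $m$.
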